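\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathscr O}
\newcommand{\cG}{\mathscr G}
\newcommand{\cE}{\mathscr E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\Gt}{\widetilde G}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\dbs}{D^b(S_{\text{\rm\'et}})}
\DeclareMathOperator{\UPic}{UPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
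\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[The units-Picard complex over an arbitrary base]{The units-Picard complex of a reductive group scheme over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G35, 14L15; Secondary 14C22, 13F45}
\keywords{Units, Picard groups, reductive group schemes, seminormal schemes}

\begin{abstract}
Let $G$ be a reductive group scheme over any scheme $S$. We show that the dual algebraic fundamental complex of $G$ is a direct summand of its units-Picard complex, and we determine the complement. If no fiber of $G$ is trivial, the two complexes are isomorphic exactly when $S$ is seminormal. We deduce this from a comparison theorem for smooth affine group schemes that need not be reductive.
\end{abstract}

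\maketitle

\section{Introduction}

Let $f\colon X\to S$ be a morphism of schemes. Its \emph{units-Picard complex} is the object
\[
\UPic_{X/S}=\Cone\big(\mathbb G_{m,S}\to\tau_{\le1}Rf_*\mathbb G_{m,X}\big)[1]
\]
of the bounded derived category $\dbs$ of abelian \'etale sheaves. When $f$ has a section, its cohomology sheaves are the relative units $f_*\Gm/\Gm$ in degree $-1$ and the relative Picard sheaf in degree $0$.

A reductive $S$-group scheme $G$ has an algebraic fundamental group $\pi_1(G)$, which is a locally constant \'etale sheaf \cite{BGA}. Its \emph{dual algebraic fundamental complex} is $\pi_1^D(G)=R\underline{\Hom}(\pi_1(G),\Z)[1]$. Borovoi and van Hamel \cite{BvH} found a functorial isomorphism
\begin{equation}\label{iso}
\UPic_{G/S}\simeq\pi_1^D(G)
\end{equation}
over a field of characteristic $0$, where they also allow non-reductive connected linear groups. Gonz\'alez-Avil\'es \cite[Theorem 1.1]{GA} proved \eqref{iso} for reductive groups over every locally noetherian regular scheme. Over singular bases, the closest results known to us concern constant groups. Traverso and Swan \cite{Tr,Sw} characterized seminormal rings by means of $\Pic A[z]$, and Weibel \cite{We} computed $\Pic A[z,z^{-1}]$. Brion \cite[Theorem 3.3]{Br} studied $\Pic(G\times_kS)$ for a connected linear group $G$ over a field $k$ and a seminormal $k$-scheme $S$. See also \cite[\S6]{RR} for extensions of $\Ga$.

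In this paper we remove all hypotheses on $S$. Let $S^+\to S$ be the seminormalization. For an affine scheme $Y$, let $K(Y)$ be the Zariski hypercohomology complex of $[\cO_Y^\times\to\cO_{Y^+}^\times]$. Here and below, two-term complexes lie in degrees $-1$ and $0$. We will see that $K(\Spec B)$ has just two cohomology groups, namely $1+\mathrm{Nil}(B)$ and the group of invertible $B_\red$-submodules of $B^+$. Let $e$ be the unit section of $G$, let $I_G\subset f_*\cO_G$ be the augmentation ideal, and let $N_{G/S}$ be the \'etale sheafification of
\[
S'\mapsto\Ker\big[e^*\colon K(G_{S'})\to K(S')\big].
\]

\begin{theorem}\label{A} {\rm(=Theorem \ref{main})} Let $S$ be any scheme and $G$ a reductive $S$-group scheme. There is an isomorphism in $\dbs$, functorial in $G$,
\[
\UPic_{G/S}\simeq\pi_1^D(G)\oplus N_{G/S}.
\]
The complexes $\UPic_{G/S}$ and $\pi_1^D(G)$ are isomorphic if, and only if, $\cO_{S,s}$ is seminormal at every point $s$ with $G_s\ne1$. If $S$ is a $\Q$-scheme, then
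\[
N_{G/S}\simeq\big[I_G\to I_G\otimes_{\cO_S}\cO_{S^+}\big].
\]
\end{theorem}

One can also ask whether reductivity is needed. Let $\cG_S$ be the category of smooth affine $S$-group schemes with connected fibers. We attach to each $G\in\cG_S$ a constructible \'etale sheaf $\pi_1(G)$, whose stalks are the algebraic fundamental groups of the geometric fibers, and we set
\begin{equation}\label{dual}
\pi_1^D(G)=\big(\tau_{\le1}R\underline{\Hom}(\pi_1(G),\Z)\big)[1].
\end{equation}
For reductive $G$ this agrees with the earlier definition. We use two conditions on a group $G\in\cG_k$ over a field $k$:
\begin{itemize}
\item[(R)] $G$ is an extension of a reductive $k$-group $G^{\red}$ by a split unipotent $k$-group;
\item[(T)] $\Hom(G_{\bar k},\Ga)=0$.
\end{itemize}
Both are stable under field extension and hold for reductive groups. Condition (R) is automatic when $k$ is perfect.

\begin{theorem}\label{B} {\rm(=Theorem \ref{comp})} Let $S$ be a seminormal scheme and let $G\in\cG_S$ have fibers satisfying {\rm(R)}. There is a morphism $\kappa_G\colon\UPic_{G/S}\to\pi_1^D(G)$, functorial in $G$, which is bijective on $H^{-1}$ and injective on $H^0$. It is an isomorphism in each of the following cases:
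\begin{enumerate}
\item[(i)] the fibers of $G$ satisfy {\rm(T)};
\item[(ii)] $S$ is locally noetherian and regular;
\item[(iii)] $S$ is a normal $\Q$-scheme;
\item[(iv)] $S$ is of finite type over a field of characteristic $0$ and has Du Bois singularities.
\end{enumerate}
\end{theorem}

The morphism $\kappa_G$ is not always an isomorphism. We give counterexamples over a seminormal surface in characteristic $0$ and over a normal surface in characteristic $2$. For varieties in characteristic $0$, Theorem \ref{obs} determines the image of $\kappa_G$ exactly. For non-reductive groups in other characteristics we obtain only the sufficient conditions above.

The proofs compare both sides of \eqref{iso} with the stack of central extensions of $G$ by $\Gm$. The main step is to glue line bundles along the normalization of $S$. We do this after pulling back to a flat cover of $G$, built either from cocharacters or from an invariant connection. The formula for $N_{G/S}$ in characteristic $0$ rests on a version for complexes of a theorem of Reid, Roberts and Singh \cite{RS,RRS}. The main theorem of \cite{GA} is not used.

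\section{Preliminaries}

\subsection{Generalities}\label{gen}
A ring is said to be \emph{of finite type} if it is finitely generated over $\Z$ or over a field. Picard groupoids are strictly commutative. An additive functor between them is fully faithful if, and only if, it maps the trivializations of each object bijectively onto those of its image. We identify Picard stacks on the small \'etale site of $S$ with objects of $\dbs$ concentrated in degrees $-1$ and $0$ \cite[XVIII, \S1.4]{SGA4}. For a fully faithful morphism of stacks, essential surjectivity can be checked locally.

If $X\to S$ has a section $e$, let $\bP(X)$ be the groupoid of line bundles on $X$ trivialized along $e$. The section splits $\Gm\to\tau_{\le1}Rf_*\Gm$, so the stack $S'\mapsto\bP(X_{S'})$ corresponds to $\UPic_{X/S}$. Let $\bP_n(X)$ be the group of classes of pairs consisting of $L\in\bP(X)$ and a trivialization of $L^{\otimes n}$ in $\bP(X)$. It classifies fppf $\mu_n$-torsors over $X$ trivialized along $e$.

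We will use two standard facts about $G\in\cG_S$.
\begin{itemize}
\item[(F1)] Let $S$ be integral and noetherian. There are a dense open $U\subset S$, a finite radicial surjection $U'\to U$, and a smooth surjection from $G_{U'}$ onto a reductive $U'$-group whose kernel has split unipotent fibers. If the generic fiber satisfies (R), one can take $U'=U$.
\item[(F2)] Every cocharacter of $G$ over the separable closure of $k(s)$ lifts to an \'etale neighborhood of $s$.
\end{itemize}
The first follows by spreading out from the perfect closure of the function field. The second holds because $\underline{\Hom}_{S\text{-gr}}(\Gm,G)$ is a smooth $S$-scheme \cite[XI, 4.2]{SGA3}.

\subsection{Seminormal rings}
Our references are \cite{Sw} and \cite[Tag 0EUK]{SP}. A ring is \emph{seminormal} if every solution of $x^3=y^2$ has the form $(a^2,a^3)$ for a unique $a$. Such a ring is reduced, and the property is local. Every ring $B$ has a universal map $B\to B^+$ to a seminormal ring, and this construction commutes with filtered colimits. It is the only map to a seminormal ring that induces a universal homeomorphism with trivial residue field extensions. We may therefore identify the \'etale sites of $S$ and $S^+$.

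An extension $B\subset B[b]$ is \emph{elementary} if $b^2,b^3\in B$. The ring $B^+$ is a filtered union of finite towers of elementary extensions of $B_\red$.

The next lemma is a form of Traverso's structure theorem \cite{Tr}.

\begin{lemma}\label{trav}
Let $A$ be a seminormal ring of finite type with normalization $\bar A$, and let $\Xi$ be the finite set of associated primes of $\bar A/A$. Put $D=\prod_{x\in\Xi}k(x)$ and $D'=\prod_{x'}k(x')$, where $x'$ runs over the primes of $\bar A$ above $\Xi$. Then $A=\bar A\times_{D'}D$.
\end{lemma}
\begin{proof}
The fiber product is a ring $B$ between $A$ and $\bar A$. Suppose that $B\ne A$, and let $x$ be a minimal prime in the support of $B/A$. Then $x\in\Xi$, so $B_x=A_x+\mathfrak r$, where $\mathfrak r$ is the Jacobson radical of $B_x$. Since $B_x/A_x$ has finite length, each $b\in\mathfrak r$ satisfies $b^n\in A_x$ for large $n$. By seminormality, $b^{2n},b^{3n}\in A_x$ implies $b^n\in A_x$. Descending induction gives $b\in A_x$. Thus $B_x=A_x$, a contradiction.
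\end{proof}

Consequently, every flat $A$-module $M$ satisfies
\begin{equation}\label{flat}
M=(M\otimes\bar A)\times_{M\otimes D'}(M\otimes D).
\end{equation}
In particular, a smooth $A$-algebra is a fiber product of normal rings, hence is seminormal. By passage to the limit, smooth algebras over any seminormal ring are seminormal. Thus seminormalization commutes with smooth base change.

\subsection{Line bundles and central extensions}
For $G\in\cG_S$, let $\bC(G)$ be the groupoid of central extensions $1\to\Gm\to\Gt\to G\to1$. Then $\Gt\in\cG_S$. Forgetting the group law gives an additive functor $\phi\colon\bC(G)\to\bP(G)$. For $L\in\bP(G)$ put
\[
\delta L=m^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1}\in\bP(G\times_SG),
\]
where $m$ is the multiplication. A trivialization of $\delta L$ is \emph{normalized} if it restricts to the canonical ones on $G\times e$ and $e\times G$. A central extension with underlying bundle $L$ is the same as a normalized trivialization satisfying associativity on $G^3$ \cite[VII, \S1]{SGA7}.

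\begin{lemma}\label{mult}
Let $S$ be reduced. If $\delta L$ is trivial, it has a unique normalized trivialization, and this is associative. Hence $\phi$ is fully faithful, and its essential image consists of the $L$ with $\delta L$ trivial.
\end{lemma}
\begin{proof}
A unit on $G^n$ with value $1$ along $e$ is a character on each geometric fiber, by Rosenlicht's lemma. Since $G^n$ is reduced, it is a character. So a unit equal to $1$ on the $n$ axes is $1$. Any trivialization of $\delta L$ can be normalized by units pulled back from the two factors. The case $n=2$ gives uniqueness, and the case $n=3$ gives associativity.
\end{proof}

\begin{lemma}\label{generic}
Let $S$ be noetherian, normal and integral with function field $F$, and let $G\in\cG_S$. Then $\bP(G)\to\bP(G_F)$ is fully faithful. It is an equivalence if $S$ is regular.
\end{lemma}
\begin{proof}
Let $L\in\bP(G)$ and let $\sigma$ trivialize $L_F$ in $\bP(G_F)$. Since $G$ is normal, it suffices to see that the rational section $\sigma$ has divisor zero. For this we may assume that $S$ is the spectrum of a discrete valuation ring with uniformizer $t$. The special fiber is integral, so $t^r\sigma$ generates $L$ for some $r$. Restricting along $e$ gives $r=0$. If $S$ is regular, so is $G$. Then every line bundle on $G_F$ extends to a line bundle $L$ on $G$, and $L\otimes f^*e^*L^{-1}\in\bP(G)$.
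\end{proof}

Now let $G$ be reductive. We recall from \cite{BGA} that $\pi_1$ is an exact functor on reductive groups which commutes with base change. For a torus $T$ it is the cocharacter sheaf $T_*$. The map $T_*\to\pi_1(G)$ is onto when $T$ is a maximal torus of $G$. The map $\pi_1(G)\to(G^{\rm tor})_*$, where $G^{\rm tor}=G/G^{\rm der}$, is onto with finite kernel. Finally, $G$ has a \emph{$t$-resolution}, that is, a central extension $1\to T\to H\to G\to1$ by a torus with $H^{\rm der}$ simply connected. With $R=H^{\rm tor}$, it gives an exact sequence
\begin{equation}\label{res}
0\to T_*\to R_*\to\pi_1(G)\to0.
\end{equation}
Thus $R\underline{\Hom}(\pi_1(G),\Z)[1]=[R^*\to T^*]$, which is the definition of $\pi_1^D(G)$ in \cite{GA}. This complex corresponds to the stack of groupoids $\bE(G)$ of extensions of the \'etale sheaf $\pi_1(G)$ by $\Z$.

The following result can be found in \cite[\S2.3]{Zh}. We include the short proof.

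\begin{proposition}\label{zhao}
For a reductive group $G$ over any scheme, the functor $\varpi\colon\bC(G)\to\bE(G)$, $\Gt\mapsto\pi_1(\Gt)$, is an equivalence.
\end{proposition}
\begin{proof}
The group $\Gt$ is reductive, so by \cite[XXII, 6.2.1]{SGA3}
\[
\Hom(\Gt,\Gm)=\Hom(\Gt^{\rm tor},\Gm)=\Hom(\pi_1(\Gt),\Z).
\]
Hence retractions of $\Gm\to\Gt$ correspond bijectively to retractions of $\Z\to\pi_1(\Gt)$, and $\varpi$ is fully faithful. Since $R_*$ is locally free, every object of $\bE(G)$ is locally the pushout of \eqref{res} along a character of $T$. It is then the image of the corresponding pushout of $H$.
\end{proof}

The next lemma is also known; compare \cite[Corollary 5.7]{CT}.

\begin{lemma}\label{field}
Let $k$ be a field and let $G\in\cG_k$ satisfy {\rm(R)}. Then $\bP(G^\red)\to\bP(G)$ and $\phi\colon\bC(G)\to\bP(G)$ are equivalences.
\end{lemma}
\begin{proof}
Torsors under split unipotent groups over affine schemes are trivial, so $G\simeq G^\red\times\A^n$ over $G^\red$. This proves the first assertion and reduces the second to reductive $G$. By Lemma \ref{mult} the question is \'etale local, so we may assume that $G$ is split. Its big cell $\Omega$ is open in an affine space, so $\Pic(\Omega\times\Omega)=0$. Hence $\Pic(G\times G)$ is generated by divisors pulled back from the factors. Since $\delta L$ is trivial on both axes, it is trivial.
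\end{proof}

\section{The algebraic fundamental sheaf}

Let $k$ be algebraically closed and $G\in\cG_k$. Put $\pi_1(G)=\pi_1(G^\red)$. A cocharacter $\lambda$ of $G$ has a class $[\lambda]\in\pi_1(G)$, the image of $1\in\pi_1(\Gm)$. A formal sum $c=\sum n_i\lambda_i$ of cocharacters therefore has a class $[c]$. It also defines maps
\[
c^*=\sum n_i\lambda_i^*\colon\bP_n(G)\to\bP_n(\Gm)=\Z/n.
\]

\begin{lemma}\label{detect}
We have $[c]=0$ if, and only if, $c^*=0$ for all $n\ge1$.
\end{lemma}
\begin{proof}
By Lemma \ref{field} we may assume that $G$ is reductive. By that lemma and Proposition \ref{zhao}, $\bP_n(G)$ classifies extensions $\cE\in\bE(G)$ together with a map $\cE\to\Z$ that restricts to multiplication by $n$ on $\Z$. Such a pair is the pullback of $0\to\Z\to\Z\to\Z/n\to0$ along a unique homomorphism. So $\bP_n(G)=\Hom(\pi_1(G),\Z/n)$, functorially in reductive $G$, and $c^*$ is evaluation at $[c]$. The lemma follows because $\pi_1(G)$ is finitely generated.
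\end{proof}

\begin{lemma}\label{open}
Let $G\in\cG_S$ and let $c$ be a formal sum of cocharacters defined over $S$. The set $Z$ of points $s$ with $[c_{\bar s}]=0$ is open in $S$.
\end{lemma}
\begin{proof}
The formation of $Z$ commutes with base change, so we may assume that $S$ is noetherian. For a reductive group, $Z$ is the zero locus of a section of a locally constant sheaf, hence is open and closed. Applying (F1) to the integral closed subschemes of $S$ shows that $Z$ is always constructible.

It remains to prove stability under generization. We may assume that $S=\Spec V$ for a discrete valuation ring $V$ with fraction field $F$. Suppose that $[c_{\bar F}]\ne0$. Then $c^*\theta\ne0$ for some $n$ and $\theta\in\bP_n(G_{\bar F})$. After enlarging $V$, we may assume that $\theta$ is defined over $F$. By Lemma \ref{generic} it extends to $\bP_n(G)$. Now $\bP_n(\mathbb G_{m,V})=\Z/n$ restricts isomorphically to both geometric fibers. Thus $c^*\theta$ is nonzero on the special fiber, and the closed point is not in $Z$.
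\end{proof}

For $G\in\cG_S$, take the free abelian \'etale sheaf on the sheaf of cocharacters of $G$. We define $\pi_1(G)$ as its quotient by the subsheaf of sections whose class vanishes at every geometric point.

\begin{proposition}\label{pi}
The stalk of $\pi_1(G)$ at $\bar s$ is $\pi_1(G_{\bar s})$. The sheaf $\pi_1(G)$ is functorial in $G$, commutes with base change, agrees with that of \cite{BGA} for reductive $G$, and is constructible if $S$ is noetherian. Each $\Gt\in\bC(G)$ gives an exact sequence $0\to\Z\to\pi_1(\Gt)\to\pi_1(G)\to0$.
\end{proposition}
\begin{proof}
The map from the stalk to $\pi_1(G_{\bar s})$ is injective by Lemma \ref{open}. It is surjective by (F2), because $G_s$ has a maximal torus that splits over the separable closure of $k(s)$. By Lemma \ref{detect}, homomorphisms of groups preserve the relations, which gives functoriality. The base change map and the comparison map for reductive groups are bijective on stalks. Constructibility follows from (F1) by noetherian induction. Exactness is checked on geometric fibers, where $\Gt^\red$ is a central extension of $G^\red$ by $\Gm$.
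\end{proof}

Define $\bE(G)$ as before. The associated stack corresponds to the complex \eqref{dual} \cite[XVIII, \S1.4]{SGA4}. We obtain additive functors
\[
\bP(G)\overset{\phi}{\longleftarrow}\bC(G)\overset{\varpi}{\longrightarrow}\bE(G),
\]
compatible with homomorphisms and with base change. Over a field, both are equivalences when (R) holds, by Lemma \ref{field} and Proposition \ref{zhao}.

\begin{lemma}\label{tori}
Suppose that $G_s$ satisfies {\rm(T)}. After replacing $S$ by an \'etale neighborhood of $s$, there are cocharacters $\lambda_1,\dots,\lambda_r$ and an open $W\subset\mathbb G_{m,S}^r$ such that
\[
q\colon W\to G,\qquad(z_1,\dots,z_r)\mapsto\lambda_1(z_1)\cdots\lambda_r(z_r),
\]
is faithfully flat. In particular, {\rm(T)} is an open condition on $s$.
\end{lemma}
\begin{proof}
Over the separable closure of $k(s)$, the tori generate a normal subgroup with unipotent quotient \cite[A.2.11]{CGP}. By (T) this quotient is trivial. So some finite product of cocharacters is dominant \cite[Proposition 2.2]{Bo}, hence generically flat. Lift these cocharacters by (F2). By the fiberwise criterion, their product is flat on an open $W_0$ that meets the fiber over $s$. After shrinking $S$, the image of $W_0$ is open and dense in every fiber of $G$. Then multiplication $W_0\times_SW_0\to G$ is flat and surjective, so it suffices to repeat the list of cocharacters twice. The last assertion follows because a homomorphism to $\Ga$ kills every cocharacter.
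\end{proof}

\begin{lemma}\label{limit}
Let $A=\varinjlim A_i$ be a filtered colimit of $A_0$-algebras and let $G\in\cG_{A_0}$.
\begin{enumerate}
\item[(i)] Each of $\bP(G_A)$, $\bC(G_A)$, $\bE(G_A)$ is the colimit of the corresponding groupoids over the $A_i$.
\item[(ii)] Suppose that the $A_i$ are noetherian. If all fibers of $G_A$ satisfy {\rm(R)}, or all satisfy {\rm(T)}, then the same holds for $G_{A_i}$ for large $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $\bP$ and $\bC$, see \cite[IV, \S8]{EGA}. For $\bE$ we may assume that $A_0$ is noetherian. The constructible sheaf $\pi_1(G)$ then has a left resolution by sheaves $h_!\Z$, with $h\colon U\to\Spec A_0$ affine and \'etale \cite[IX, 2.7 and 2.9]{SGA4}. The groups $\Ext^j(h_!\Z,\Z)=H^j(U,\Z)$ commute with the limit \cite[VII, 5.8]{SGA4}. Hence so do the groups $\Ext^j(\pi_1(G),\Z)$.

(ii) Let $Y_i\subset\Spec A_i$ be the set where the condition fails. By (F1), respectively Lemma \ref{tori}, it is closed in the constructible topology, hence compact Hausdorff. If no $Y_i$ is empty, then $\varprojlim Y_i$ contains a point $s=(s_i)$ of $\Spec A$. But the condition holds over $k(s)=\varinjlim k(s_i)$, and therefore over some $k(s_i)$. This is a contradiction.
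\end{proof}

\section{Smooth affine group schemes}

\subsection{Normal bases}

\begin{proposition}\label{normal}
Let $A$ be a noetherian normal domain with fraction field $F$, and let $G\in\cG_A$ be such that $G_F$ satisfies {\rm(R)}. Then $\phi$ is an equivalence, and $\varpi\phi^{-1}$ is identified with the fully faithful functor $\bP(G)\to\bP(G_F)$. Moreover, $\varpi$ is an equivalence in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ is regular;
\item[(b)] $A$ is of finite type and the fibers of $G$ satisfy {\rm(T)};
\item[(c)] $A$ is of finite type and contains $\Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $L\in\bP(G)$, the bundle $\delta L$ is trivial over $F$, hence trivial by Lemma \ref{generic}. So $\phi$ is an equivalence. Put $S=\Spec A$ and let $\iota\colon\Spec F\to S$. Since $S$ is normal, $\iota_*\Z=\Z$. Also $R^1\iota_*\Z=0$, because $H^1(-,\Z)$ vanishes on fields. Therefore $\bE(G)\to\bE(G_F)\simeq\bP(G_F)$ is an equivalence. With Lemma \ref{generic}, this proves the second assertion and (a).

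In cases (b) and (c) we may work \'etale locally on $S$. Let $U\subset S$ be the regular locus, and let $j\colon G_U\to G$ be the inclusion. We must extend a given $L\in\bP(G_U)$ to $G$. It suffices to find a smooth $S$-scheme $W$ of finite type and a faithfully flat $S$-morphism $q\colon W\to G$ such that $L$ is trivial on $W_U$. Indeed, $W$ is normal and $W\smallsetminus W_U$ has codimension at least $2$, so flat base change gives $q^*j_*L\simeq\cO_W$. Thus $j_*L$ is invertible, and its trivialization along $e$ extends from $U$ to $S$ by normality.

In case (b), take $W$ from Lemma \ref{tori}. All objects of $\bP(\mathbb G_{m,U}^r)$ are trivial by Lemma \ref{generic}, so $L$ is trivial on $W_U$.

In case (c), the group $\Ext^1_F(\pi_1(G_F),\Z)$ is torsion. So $L$ comes from a $\mu_n$-torsor $Q$ over $G_U$ that is trivial along $e$. Let $S'$ and $G'$ be the strict localizations of $S$ at $\bar s$ and of $G$ at $e(\bar s)$. By smooth base change \cite[XVI, 1.2]{SGA4}, the map $H^1(S'_U,\mu_n)\to H^1(G'_U,\mu_n)$ is bijective. Its inverse is $e^*$, so $Q$ is trivial on $G'_U$. Hence there is an \'etale $\Omega\to G$ of finite type, with image containing $e(S)$, such that $L$ is trivial on $\Omega_U$. Multiplication $W=\Omega\times_S\Omega\to G$ is smooth and surjective. Since $\delta L$ is trivial, $L$ is trivial on $W_U$.
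\end{proof}

\subsection{Gluing along the normalization}
In this subsection $A$ is seminormal of finite type, $S=\Spec A$, and $G\in\cG_S$ has fibers satisfying (R). With the notation of Lemma \ref{trav}, put
\[
\bP^\gl(G)=\bP(G_{\bar A})\times_{\bP(G_{D'})}\bP(G_D),
\]
and define $\bC^\gl(G)$ and $\bE^\gl(G)$ likewise. The rings $\bar A,D,D'$ are finite products of normal domains. By Proposition \ref{normal}, $\bC^\gl(G)\to\bP^\gl(G)$ is an equivalence and $\bC^\gl(G)\to\bE^\gl(G)$ is fully faithful. The latter is an equivalence if the fibers satisfy (T) or if $A\supset\Q$.

We say that an $S$-morphism $W\to G$ \emph{lifts} to $\Gt\in\bC^\gl(G)$ if it has lifts over $\bar A$ and over $D$ that agree over $D'$.

\begin{lemma}\label{glue}
\begin{enumerate}
\item[(i)] The functors $\bP(G)\to\bP^\gl(G)$ and $\bE(G)\to\bE^\gl(G)$ are fully faithful.
\item[(ii)] The functor $\phi$ is an equivalence and $\varpi$ is fully faithful.
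\item[(iii)] Suppose that the image of $\cE\in\bE(G)$ in $\bE^\gl(G)$ comes from $\Gt\in\bC^\gl(G)$. If some faithfully flat morphism of finite type $q\colon W\to G$ lifts to $\Gt$, then $\cE$ lies in the essential image of $\varpi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $\bP$, apply \eqref{flat} to the sections of a line bundle and of its inverse. Next let $\nu,i,i'$ be the maps from the spectra of $\bar A,D,D'$ to $S$. Applying \eqref{flat} to the idempotents of \'etale $A$-algebras gives $\Z_S=\nu_*\Z\times_{i'_*\Z}i_*\Z$. By adjunction, a retraction $\cE\to\Z$ is the same as a compatible pair of retractions over $\bar A$ and $D$.

(ii) For $L\in\bP(G)$, the normalized trivializations of $\delta L$ over $\bar A$ and $D$ agree over $D'$ by uniqueness. They glue by (i) for $G\times_SG$. So $\phi$ is an equivalence by Lemma \ref{mult}. The assertion on $\varpi$ now follows from (i).

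(iii) Let $\bar L,L_D,L_{D'}$ be the line bundles underlying $\Gt$, viewed as quasi-coherent sheaves on $G$, and put
\begin{equation}\label{M}
M=\bar L\times_{L_{D'}}L_D.
\end{equation}
The lift of $q$ trivializes the three bundles compatibly over $W$. By flatness and \eqref{flat}, $q^*M\simeq\cO_W$, and the maps $M\otimes_A\bar A\to\bar L$ and $M\otimes_AD\to L_D$ become isomorphisms over $W$. So $M$ is a line bundle that induces the given gluing datum. The trivializations along $e$ glue by \eqref{flat}, so $M\in\bP(G)$. Now $\varpi\phi^{-1}(M)$ and $\cE$ are isomorphic in $\bE^\gl(G)$, hence in $\bE(G)$ by (i).
\end{proof}

\begin{proposition}\label{caseT}
If the fibers of $G$ also satisfy {\rm(T)}, then $\varpi$ is an equivalence.
\end{proposition}
\begin{proof}
Let $\cE\in\bE(G)$. Working \'etale locally, choose $\lambda_i$ and $q$ as in Lemma \ref{tori}, and assume that each section $[\lambda_i]$ of $\pi_1(G)$ lifts to $\cE$. Let $\Gt\in\bC^\gl(G)$ correspond to $\cE$. The pullback of $\cE$ along $\pi_1(\lambda_i)$ is split. By Proposition \ref{zhao} for $\Gm$, each $\lambda_i$ lifts to $\Gt$. The product of these lifts is a lift of $q$, and Lemma \ref{glue}(iii) applies.
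\end{proof}

In characteristic $0$ we can do without (T). Let $\cO_h$ be the sheafification of $\cO$ for the $h$-topology on separated schemes of finite type over a field of characteristic $0$. Then $\cO_h(Y)=\cO(Y^+)$, and the derived direct image of $\cO_h$ on the Zariski site of $Y$ is the Du Bois complex $\underline\Omega^0_Y$ \cite[Proposition 4.5 and \S7]{HJ}.

Let $A$ be finitely generated over such a field, put $\mathfrak g=\Lie G$, and let $\cE\in\bE(G)$. Over each normal affine $S$-scheme $Y$ of finite type, $\cE$ comes from a canonical $\Gt_Y\in\bC(G_Y)$, by Proposition \ref{normal}(c). The linear splittings of $\Lie\Gt_Y\to\mathfrak g_Y$ form a nonempty principal homogeneous set under $\mathfrak g^\vee\otimes_A\cO_h(Y)$, functorially in $Y$. Every $S$-scheme of finite type has an $h$-covering by such $Y$. By the comparison lemma \cite[III, 4.1]{SGA4}, the splittings therefore define a torsor under $\mathfrak g^\vee\otimes_A\cO_h$. Its class $\partial(\cE)$ is additive in $\cE$.

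\begin{theorem}\label{obs}
Let $S=\Spec A$ be seminormal and of finite type over a field of characteristic $0$, and let $G\in\cG_S$. Then $\varpi\phi^{-1}$ induces an exact sequence
\[
0\to\Pic G/\Pic S\to\Ext^1_S(\pi_1(G),\Z)\overset{\partial}{\longrightarrow}\mathfrak g^\vee\otimes_AH^1_h(S,\cO_h).
\]
\end{theorem}
\begin{proof}
Injectivity follows from Lemma \ref{glue}(ii). If $\cE$ comes from $\bC(G)$, the extension of Lie algebras splits linearly over $A$, so $\partial(\cE)=0$.

For the converse, we first show that $e^*$ is exact on the abelian category of coherent $\cO_G$-modules $P$ with a connection relative to $S$, not necessarily integrable. Near a point of $e(S)$, choose \'etale coordinates $z_1,\dots,z_d$ that generate the ideal of $e(S)$. The connection gives operators $\nabla_i$ with $[\nabla_i,z_j]=\delta_{ij}$. If $z_1p=0$, induction gives
\[
z_1^n\nabla_1^np=(-1)^nn!\,p,\qquad z_1^{n+1}\nabla_1^np=0.
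\]
The $z_1$-power torsion of $P$ is killed by a fixed power of $z_1$, so $p=0$. The operators $\nabla_2,\dots,\nabla_d$ act on $P/z_1P$, so the argument can be repeated. Hence the Koszul complex of the $z_i$ on $P$ has no higher homology. Thus $\mathrm{Tor}_1^{\cO_G}(P,\cO_S)=0$, which proves the claim.

Now suppose that $\partial(\cE)=0$, and let $\Gt\in\bC^\gl(G)$ correspond to $\cE$. There are compatible splittings of the Lie algebras over all $Y$ as above. The factors of $D$ and $D'$ are function fields of such $Y$, so we get compatible splittings over $\bar A,D,D'$. By left translation they define compatible relative connections on $\bar L,L_D,L_{D'}$.

Write $L_{D'}/L_D=\bigoplus_{x\in\Xi}Q_x$ and let $P_x$ be the image of $\bar L$ in $Q_x$. With $M$ as in \eqref{M}, we have an exact sequence of coherent modules with connection
\[
0\to M\to\bar L\to\bigoplus_{x\in\Xi}P_x.
\]
The localization of the $A$-module $P_x$ at the prime $x$ is $Q_x$. Elements of $A$ outside $x$ act injectively and horizontally on $P_x$, hence injectively on $e^*P_x$. So $e^*P_x\to e^*Q_x$ is injective. It follows that
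\[
e^*M=\Ker[\bar A\to D'/D]=A.
\]

Choose a global section $\sigma$ of $M$ with $e^*\sigma=1$. Since $G_{\bar A}\to G$ is finite, there is an open $\Omega\supset e(S)$ such that $\sigma$ generates $\bar L$ on $\Omega_{\bar A}$. It then generates $L_D$ on $\Omega_D$, because $D\to D'$ is faithfully flat. Thus $\Omega\to G$ lifts to $\Gt$. So does the faithfully flat multiplication map $\Omega\times_S\Omega\to G$, and Lemma \ref{glue}(iii) completes the proof.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{comp}
Let $S$ be a seminormal scheme and let $G\in\cG_S$ have fibers satisfying {\rm(R)}. Then $\phi$ is an equivalence of stacks, and
\[
\kappa_G=\varpi\phi^{-1}\colon\UPic_{G/S}\to\pi_1^D(G)
\]
is functorial in $G$, bijective on $H^{-1}$ and injective on $H^0$. It is an isomorphism in cases {\rm(i)--(iv)} of Theorem {\rm\ref{B}}. In case {\rm(ii)}, it suffices to assume {\rm(R)} at the generic points of $S$.
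\end{theorem}
\begin{proof}
Case (ii) is Proposition \ref{normal}(a), applied to connected affine \'etale $S$-schemes. In case (iv), every affine \'etale $S$-scheme $S'$ is Du Bois, that is, $\cO_{S'}\simeq\underline\Omega^0_{S'}$. Hence $H^1_h(S',\cO_h)=0$, and we apply Lemma \ref{glue}(ii) and Theorem \ref{obs}.

The other assertions can be checked on stalks. By Lemma \ref{limit}(i), it suffices to prove them for the groupoids over a strict local ring $A$ of $S$. This ring is seminormal. It is therefore the filtered colimit of the seminormalizations $A_i$ of its finitely generated subrings, and the $A_i$ are of finite type. The group $G_A$ descends to an object of $\cG_{A_i}$ for large $i$ \cite[IV, \S8, 9.7.7 and 17.7.8]{EGA}. The conditions on its fibers descend by Lemma \ref{limit}(ii). Lemma \ref{glue}(ii) and Proposition \ref{caseT} now give the general assertions and case (i) in the limit. In case (iii), $A$ is a normal domain, hence a filtered union of finitely generated normal $\Q$-algebras, and we use Proposition \ref{normal}(c).
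\end{proof}

\subsection{Counterexamples}

\begin{example}\label{wound}
Condition (R) cannot be omitted. Let $B$ be an $\mathbb F_2$-algebra, $t\in B$ and $B'=B[\tau]/(\tau^2-t)$. Consider
\[
\Theta=R_{B'/B}(\Gm)/\Gm=\{[\alpha:\beta]\in\mathbb P^1:\alpha^2+t\beta^2\ne0\}\subset\mathrm{PGL}_2.
\]
The logarithmic derivative $w^{-1}dw/d\tau=\eta+\xi\tau$ of $w=\alpha+\beta\tau$ identifies $\Theta$ with the subgroup $\eta^2=\xi+t\xi^2$ of $\Ga^2$. The inverse is $[\alpha:\beta]=[\eta:\xi]=[1+t\xi:\eta]$. Thus $\pi_1(\Theta)=0$. If $B$ is a field and $t$ is not a square, then $\Theta$ is the complement of a point of degree $2$, so $\Pic\Theta=\Z/2$.
\end{example}

\begin{example}
Seminormality is not enough in characteristic $0$. Let $S$ be obtained by gluing two copies $S_1,S_2$ of $\Spec\mathbb C[a,b]$ along the curve $Z\colon b^2=a^3$. Its ring is a fiber product of normal rings over a reduced ring, hence is seminormal. Let $G$ be the group of elements $\alpha+\beta\sqrt a$ with $\alpha^2-a\beta^2$ invertible.

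We have $\Pic G_{S_i}=0$, and the units on $G_{S_i}$ equal to $1$ along $e$ are the powers of the norm $\alpha^2-a\beta^2$. Over $Z^+=\Spec\mathbb C[r]$, where $a=r^2$ and $b=r^3$, they are the elements
\[
(\alpha+r\beta)^m(\alpha-r\beta)^n\equiv\alpha^{m+n}\big(1+(m-n)r\beta/\alpha\big)\pmod{r^2}.
\]
Such an element is defined over $Z$ only if $m=n$. The Mayer--Vietoris sequence for units and Picard groups gives $H^0(S,\UPic_{G/S})=\Pic G/\Pic S=0$.

On the other hand, $\Hom(\pi_1(G),\Z)$ equals $\Z^2$ over $Z^+$, hence also over $Z$. Over each $S_i$ it is generated by the norm. The sequence $0\to\Z_S\to\Z_{S_1}\oplus\Z_{S_2}\to\Z_Z\to0$ now shows that $H^0(S,\pi_1^D(G))=\Ext^1_S(\pi_1(G),\Z)$ contains $\Z$.
\end{example}

\begin{example}
Normality is not enough in characteristic $2$, even if (R) holds everywhere and the generic fiber is semisimple. Let
\[
A=\overline{\mathbb F}_2[t,a,b]/(tb^2+t^2a+a^4).
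\]
This hypersurface is singular only at the origin, so $A$ is a normal domain. The elements $u=a/t$ and $v=b/t$ satisfy $v^2=u+tu^4$. We will construct a model $G\in\cG_A$ of the $A[1/t]$-group $H=\mathrm{PGL}_2\times\mathrm{SL}_2\times\mathrm{SL}_2$ by a variant of dilatation.

\emph{A subgroup of $H$.} Let $G_0\subset\mathbb G_{a,A}^2$ be the smooth group $y^2=x+tx^4$. Over $A[1/t]$, the additive functions
\[
\xi=u^2x+ux^2,\qquad\eta=vx+uy
\]
satisfy $\eta^2=\xi+t\xi^2$. They define a homomorphism to the group $\Theta\subset\mathrm{PGL}_2$ of Example \ref{wound}. Together with the upper unitriangular matrices with entries $x$ and $y$, this embeds $G_0[1/t]$ as a closed subgroup of $H$. Let $J\subset C=\cO(H)$ be its ideal.

The group $\Theta$ acts unitriangularly on $\mathfrak{pgl}_2$ in the basis $\tau,\,d/d\tau,\,\tau\,d/d\tau$. Hence $G_0[1/t]$ acts unitriangularly on $\Lie H/\Lie G_0[1/t]$ in a suitable basis. Rescaling this basis by powers of $t$ gives a $G_0$-stable free $A$-lattice $\Lambda$ of rank $8$. The normal bundle of $G_0[1/t]$ in $H$ is a group, and $\Lambda\rtimes G_0$ is an $A$-model of it. Let $M\subset J/J^2$ be the corresponding free $\cO(G_0)$-lattice.

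\emph{The model.} Lift $x,y$ to $z_1,z_2\in C$, and lift a basis of $M$ to $j_1,\dots,j_8\in J$. Add elements $j_9,\dots,j_r\in J$ with classes in $M$, so that the $j_l$ generate $J$ and the $z_i,j_l$ generate $C$ over $A[1/t]$. Put
\[
B_n=A[z_1,z_2,t^{-n}j_1,\dots,t^{-n}j_r]\subset C.
\]
Then $B_n[1/t]=C$. For a fixed $c\in C$ and all large $n$, the following hold:
\begin{enumerate}
\item if $c\in J$ then $c\in tB_n$, and if $c\in J^2$ then $t^{-n}c\in tB_n$;
\item if $c\bmod J$ lies in $\cO(G_0)$ then $c\in B_n$, and if $c\in J$ has class in $M$ then $t^{-n}c\in B_n$.
\end{enumerate}
For (1), express $c$ in terms of the $j_l$ or their pairwise products; the denominators of the coefficients do not depend on $n$. Statement (2) follows from (1). The same statements hold for $G_0^2[1/t]\subset H^2$ and $B_n\otimes_AB_n$. Multiplication and inversion preserve $G_0$ and $\Lambda\rtimes G_0$. Applying (2) to the pullbacks of the $z_i$ and $j_l$, we see that $B_n$ is a Hopf algebra for large $n$. Put $G=\Spec B_n$; it contains $G_0$.

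By (1), for large $n$ we have $z_1=z_2^2$ in $B_n/tB_n$, and this ring is generated over $A/tA$ by $z_2,t^{-n}j_1,\dots,t^{-n}j_8$. The resulting map $G\to\A^9_A$ is a closed immersion modulo $t$, so it is unramified along $t=0$. It is dominant, since $G$ is integral with generic fiber of dimension $9$. As $\A^9_A$ is normal, the map is \'etale along $t=0$ \cite[IV, 18.10.1]{EGA}. Thus $G$ is smooth, and its fibers over $t=0$ are isomorphic to $\A^9$. They are split unipotent by Lazard's theorem \cite[IV, \S4, 4.1]{DG}.

\emph{The obstruction.} Let $(A',\mathfrak m)$ be the strict local ring of $A$ at the origin, with fraction field $F$. Suppose that $\kappa_G$ is an isomorphism. By Proposition \ref{normal}, $\bP(G_{A'})\to\bP(G_F)$ is then an equivalence. So the $\mu_2$-torsor $\mathrm{SL}_{2,F}^3\to H_F$ extends to $G_{A'}$.

Hensel's lemma gives a point $g=(x,1)\in G_0(A')$ with $x\equiv1\pmod{\mathfrak m}$. The fiber of the torsor over $g$ has a class in $H^1_{\rm fppf}(A',\mu_2)=A'^\times/A'^{\times2}$. Its image in $F^\times/F^{\times2}$ is the determinant of multiplication by $\eta+\xi\tau$, which is
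\[
\eta^2+t\xi^2=\xi=t^{-2}x\,a(a+tx).
\]
Hence $a(a+tx)=\epsilon w^2$ with $\epsilon\in A'^\times$ and, by normality, $w\in\mathfrak m$. The equation of $A$ has order $3$. Reducing modulo $\mathfrak m^3$, we find that $a^2+at$ is a scalar multiple of the square of a linear form in $t,a,b$. This is impossible in characteristic $2$.
\end{example}

\begin{remark}
In the last example $\Pic G_{A'}\to\Pic G_F$ is not surjective. The surjectivity in \cite[Lemma 4.3]{GA} therefore needs more than normality. That lemma is applied in \cite{GA} only over regular bases, where it holds.
\end{remark}

\section{Reductive group schemes}

We first compare an arbitrary base with its seminormalization. For a Zariski sheaf $\mathscr F$ on $Y$, let $\Gamma^\bullet(Y,\mathscr F)$ be the complex of global sections of its Godement resolution. It is functorial in $(Y,\mathscr F)$ and exact in $\mathscr F$. For a ring $B$ put
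\[
\Gamma_m(B)=\Gamma^\bullet(\Spec B,\cO^\times),\qquad\Gamma_a(B)=\Gamma^\bullet(\Spec B,\cO).
\]
If $\Phi$ is a functor from rings to complexes, write $\Phi(B,B')$ for the cone of $\Phi(B)\to\Phi(B')$. Thus $K(\Spec B)=\Gamma_m(B,B^+)$.

For an elementary extension $B\subset B'=B[b]$, the ideal $\mathfrak c=b^2B'$ lies in $B$, and $B/\mathfrak c$ and $B'/\mathfrak c$ have the same reduction. Call $\Phi$ \emph{excisive} if its cohomology commutes with filtered colimits and $\Phi(B,B')\to\Phi(B/\mathfrak c,B'/\mathfrak c)$ is a quasi-isomorphism for every elementary extension. Cones of morphisms of excisive functors are excisive. The functor $\Gamma_a$ is excisive. So is $\Gamma_m$, because for local $B$ the sequence
\begin{equation}\label{units}
1\to B^\times\to B'^\times\times(B/\mathfrak c)^\times\to(B'/\mathfrak c)^\times\to1
\end{equation}
is exact.

\begin{lemma}\label{K}
The complex $K(\Spec B)$ has cohomology only in degrees $-1$ and $0$. These groups are $1+\mathrm{Nil}(B)$ and $\Gamma(\Spec B,\cO_{B^+}^\times/\cO_{B_\red}^\times)$. The latter is the group of invertible $B_\red$-submodules of $B^+$.
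\end{lemma}
\begin{proof}
Let $J=\mathrm{Nil}(B)$. The sheaf $1+J\cO$ is a filtered union of iterated extensions of quasi-coherent sheaves, so it has no higher cohomology. Hence $\Gamma_m(B,B_\red)\simeq(1+J)[1]$. For an elementary extension, compare $B/\mathfrak c$ and $B'/\mathfrak c$ with their common reduction. This shows that $\Gamma_m(B,B')$ has no cohomology in positive degrees. Passing to towers and colimits gives the same for $\Gamma_m(B_\red,B^+)$. The latter complex computes the cohomology of $\cO_{B^+}^\times/\cO_{B_\red}^\times$, and the lemma follows.
\end{proof}

For reduced rings, the next lemma is a case of the theorem of Reid, Roberts and Singh \cite{RS,RRS}.

\begin{lemma}\label{exp}
For $\Q$-algebras $B$, there is a chain of quasi-isomorphisms between $K(\Spec B)$ and $[B\to B^+]$ which is functorial in $B$.
\end{lemma}
\begin{proof}
Let $\mathscr U_n$ be the sheaf of units congruent to $1$ modulo $z^n$ on $\A^1_B=\Spec B[z]$, and put $C_n(B)=\Gamma^\bullet(\A^1_B,\mathscr U_n)$. This is the kernel of the surjection $\Gamma_m(B[z])\to\Gamma_m(B[z]/z^n)$, so $C_n$ is excisive. The coefficient of $z$ gives an exact sequence
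\[
0\to C_2\to C_1\to\Gamma_a\to0.
\]
Let $\psi$ be induced by $z\mapsto2z$. It acts by $2$ on $\Gamma_a$, so $\psi-2$ maps $C_1$ to $C_2$. Put $\Phi=\Cone(\psi-2\colon C_1\to C_2)[-1]$. Compose $\Phi\to C_1$ with the coefficient of $z$, and with evaluation at $z=1$. This gives morphisms of excisive functors
\begin{equation}\label{roof}
\Gamma_a\longleftarrow\Phi\longrightarrow\Gamma_m.
\end{equation}

Let $J=\mathrm{Nil}(B)$. The logarithm identifies $1+z^nJ\cO$ with $z^nJ\cO$, so $C_n(B,B_\red)[-1]\simeq z^nJ[z]$. The operator $\psi-2$ multiplies $z^i$ by $2^i-2$. It therefore maps $zJ[z]$ onto $z^2J[z]$, with kernel $zJ$. Thus $\Phi(B,B_\red)[-1]\simeq zJ$. The maps \eqref{roof} send $zj$ to $j\in J$ and to $\exp(j)\in1+J$, and both are bijective.

Let $\Psi$ be the cone of either map in \eqref{roof}. We have shown that $\Psi(B,B_\red)$ is acyclic for every $B$. Since $\Psi$ is excisive, $\Psi(B,B')$ is acyclic for every elementary extension, and then so is $\Psi(B,B^+)$. Hence \eqref{roof} induces quasi-isomorphisms $\Gamma_a(B,B^+)\leftarrow\Phi(B,B^+)\to\Gamma_m(B,B^+)$.
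\end{proof}

Recall that $N_{G/S}$ is the sheafification of $S'\mapsto\Ker[K(G_{S'})\to K(S')]$, where $S'$ runs over the affine \'etale $S$-schemes. This makes sense for all $G\in\cG_S$. Note that $G^+=G\times_SS^+$.

\begin{proposition}\label{N}
Let $S$ be any scheme and $G\in\cG_S$.
\begin{enumerate}
\item[(i)] There is a distinguished triangle, functorial in $G$,
\[
N_{G/S}\to\UPic_{G/S}\to\UPic_{G^+/S^+}\to N_{G/S}[1].
\]
\item[(ii)] The stalk of $N_{G/S}$ at $\bar s$ is acyclic if, and only if, $G_s=1$ or $\cO_{S,s}$ is seminormal.
\item[(iii)] If $S$ is a $\Q$-scheme, then $N_{G/S}\simeq[I_G\to I_G\otimes\cO_{S^+}]$, functorially in $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Hilbert's Theorem 90, $\UPic_{G/S}[-1]$ is the sheafification of
\[
S'\mapsto\tau_{\le1}\Ker\big[e^*\colon\Gamma_m(\cO(G_{S'}))\to\Gamma_m(\cO(S'))\big],
\]
and likewise over $S^+$. By Lemma \ref{K}, $\Gamma_m(B)\to\Gamma_m(B^+)$ is surjective on $H^1$ and bijective on higher cohomology. So applying $\tau_{\le1}$ does not change its cone. Since $e^*$ is split surjective, (i) follows, and (iii) follows from Lemma \ref{exp}.

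For (ii), we may replace $S$ by the spectrum of $A=\cO_{S,s}^{\rm sh}$. This ring is seminormal exactly when $\cO_{S,s}$ is, because seminormalization commutes with \'etale base change. If $A$ is seminormal or $G=1$, the stalk is clearly acyclic.

Otherwise, choose $x\in I_G$ whose class is part of a basis of $I_G/I_G^2$. If $A$ has a nilpotent $\epsilon\ne0$, then $1+\epsilon x$ is a nontrivial class in degree $-1$. If $A$ is reduced, choose $b\in A^+\smallsetminus A$ with $b^2,b^3\in A$. Take the unit $1+bx$ on the open set $1-b^2x^2\ne0$, and the unit $1$ on the open set $b^2\ne0$. These sets cover $G$, and on their intersection $b=b^3/b^2$ lies in $\cO_G$. We obtain a section of $\cO_{G^+}^\times/\cO_G^\times$ that is trivial along $e$. Its germ at $e(s)$ is nontrivial, since $bx$ does not lie in the submodule $I_G/I_G^2$ of $A^+\otimes_AI_G/I_G^2$. By Lemma \ref{K}, this is a nontrivial class in degree $0$.
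\end{proof}

Proposition \ref{N} and Theorem \ref{obs} together describe $\UPic_{G/S}$ for every $G\in\cG_S$ when $S$ is of finite type over a field of characteristic $0$. For reductive groups the triangle splits over any base.

\begin{theorem}\label{main}
Let $S$ be any scheme and $G$ a reductive $S$-group scheme. There is an isomorphism in $\dbs$, functorial in $G$,
\[
\UPic_{G/S}\simeq\pi_1^D(G)\oplus N_{G/S}.
\]
The complexes $\UPic_{G/S}$ and $\pi_1^D(G)$ are isomorphic if, and only if, $\cO_{S,s}$ is seminormal at every point $s$ with $G_s\ne1$. If $S$ is a $\Q$-scheme, then $N_{G/S}\simeq[I_G\to I_G\otimes_{\cO_S}\cO_{S^+}]$.
\end{theorem}
\begin{proof}
Proposition \ref{zhao} gives a morphism $\phi\varpi^{-1}\colon\pi_1^D(G)\to\UPic_{G/S}$, functorial in $G$ and compatible with base change. Under the identification of the \'etale sites of $S$ and $S^+$, we have $\pi_1^D(G)=\pi_1^D(G^+)$. The composite
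\[
\pi_1^D(G)\to\UPic_{G/S}\to\UPic_{G^+/S^+}
\]
is therefore the inverse of $\kappa_{G^+}$, which is an isomorphism by case (i) of Theorem \ref{comp}. This splits the triangle of Proposition \ref{N}(i), functorially in $G$.

The stalks of the cohomology sheaves of $\pi_1^D(G)$ are finitely generated abelian groups. For such a group $P$, an isomorphism $P\oplus P'\simeq P$ forces $P'=0$. So $\UPic_{G/S}$ and $\pi_1^D(G)$ are isomorphic exactly when $N_{G/S}=0$. The remaining assertions follow from Proposition \ref{N}(ii) and (iii).
\end{proof}

\begin{remark}
The additive formula for $N_{G/S}$ fails in characteristic $p$. For $G=\Gm$ with coordinate $z$ over $\mathbb F_p[\epsilon]/(\epsilon^{p+1})$, the section $1+\epsilon(z-1)$ of $H^{-1}(N_{G/S})$ is not killed by $p$.
\end{remark}

We end with torsors, following the method used over a field in \cite[\S6]{San} and \cite{BvH}. Put $\mathrm{Br}'X=H^2(X,\Gm)$, and let $\mathrm{Br}_1'(X/S)$ be the kernel of $\mathrm{Br}'X\to H^0(S,R^2f_*\Gm)$.

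\begin{corollary}
Let $(S,G)$ be as in one of the cases {\rm(i)--(iv)} of Theorem {\rm\ref{B}}; for instance, let $S$ be seminormal and $G$ reductive. For every $G$-torsor $f\colon X\to S$ there are a canonical isomorphism $\UPic_{X/S}\simeq\pi_1^D(G)$ and an exact sequence
\begin{multline*}
0\to\Gm(S)\to\Gm(X)\to\Hom_S(\pi_1(G),\Z)\to\Pic S\to\Pic X\\
\to\Ext^1_S(\pi_1(G),\Z)\to\mathrm{Br}'S\to\mathrm{Br}'_1(X/S)\to H^1(S,\pi_1^D(G))\to H^3(S,\Gm).
\end{multline*}
\end{corollary}
\begin{proof}
The projections induce a morphism $\UPic_{X/S}\oplus\UPic_{G/S}\to\UPic_{X\times G/S}$. To see that it is an isomorphism, we may work \'etale locally and take $X=G$. The claim then follows from Theorem \ref{comp} for $G$ and $G\times_SG$, since $\pi_1$ commutes with products.

Now compose pullback along the action $X\times_SG\to X$ with the projection onto $\UPic_{G/S}$. Where $X$ has a section $x$, this composite is pullback along the isomorphism $g\mapsto xg$. Hence $\UPic_{X/S}\simeq\UPic_{G/S}\simeq\pi_1^D(G)$. The exact sequence is the hypercohomology sequence of the triangle
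\[
\Gm\to\tau_{\le1}Rf_*\Gm\to\pi_1^D(G)[-1]\to\Gm[1].\qedhere
\]
\end{proof}

\end{document}
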